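\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ER}{\exists\mathbb{R}}

\title{Three-query PCPs with large gaps\\ for the Existential Theory of the Reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that, for every $\epsilon>0$, it is $\ER$-hard to distinguish satisfiable instances of ETR-INV from instances in which at most a $\frac67+\epsilon$ fraction of the constraints can be satisfied. Here the variables range over $[\frac12,2]$ and the constraints are $x=1$, $xy=1$ and $x+y=z$. Stade's PCP theorem for $\ER$ gives this with an unspecified constant very close to $1$ in place of $\frac67$.

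The same method gives a PCP for $\ER$ that reads three real numbers, has perfect completeness, and has arbitrarily small soundness error. It also gives a tight result when the additions in ETR-INV are generalized to linear equations in four variables: the threshold between NP and $\ER$-hardness is then exactly $\frac12$.

For ETR-INV itself, we show that the threshold is not $\frac12$ unless $\text{NP}=\ER$, by improving the factor achievable in non-deterministic polynomial time from $2$ to $\frac53$. The range between $\frac35$ and $\frac67$ remains open.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and related work}

\paragraph{ETR and ETR-INV.}

The problem ETR asks whether a Boolean combination of polynomial equations and inequalities with rational coefficients has a real solution. The problems that reduce to it in polynomial time form the class $\ER$, which contains NP and is believed to be larger. See \cite{SCM} for a survey.

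A standard starting point for reductions is ETR-INV, which Abrahamsen, Adamaszek and Miltzow \cite{AAM} proved $\ER$-complete. An instance is a list of constraints
\[x=1,\qquad xy=1,\qquad x+y=z\]
on variables in $[\frac12,2]$. As in \cite{Stade,DHKMV}, a constraint may be listed more than once.

\paragraph{Hardness of approximation.}

The \emph{value} of an instance is the largest fraction of its constraints that one assignment satisfies, and MAX-ETR-INV is the problem of computing it. For $0\le c<c'\le 1$, the promise problem Gap-MAX-ETR-INV$_c^{c'}$ asks us to accept the instances of value at least $c'$ and reject those of value at most $c$. Stade recently proved a PCP theorem for this problem.

\begin{theorem}[Stade \cite{Stade}]\label{thm:stade}
Gap-MAX-ETR-INV$_{c_0}^1$ is $\ER$-hard for some absolute constant $c_0<1$.
\end{theorem}

The gap $1-c_0$ comes from gap amplification followed by gadgets with over a thousand constraints each. It is very small, and is not computed in \cite{Stade}. On the algorithmic side, Stade approximates the value within a factor of $8$ in polynomial time, and within a factor of $2$ in non-deterministic polynomial time.

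Dorfer, Hahn, Kirn, Miltzow and Vogtenhuber \cite{DHKMV} transferred Theorem~\ref{thm:stade} to collinearity logic and to partial order type realizability. Their gaps are fixed multiples of $1-c_0$, and they point out that a better constant for ETR-INV would carry over. We know of no previous improvement to that constant.

\paragraph{Other PCPs over the reals.}

Baartse and Meer \cite{BM} had earlier proved a constant-query PCP theorem for NP over the reals in the Blum--Shub--Smale model. In the classical setting, H{\aa}stad \cite{Hastad} obtained optimal inapproximability results by composing parallel repetition \cite{Raz} with a three-query test. Guruswami and Raghavendra \cite{GR} extended his theorem on linear equations to the integers and the reals. Their result is an NP-hardness result and, being about linear equations, has imperfect completeness.

\subsection{Our results}

Our main result replaces $c_0$ by any constant above $\frac67$.

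\begin{theorem}\label{thm:main}
Gap-MAX-ETR-INV$_c^1$ is $\ER$-hard for every $c\in(\frac67,1)$.
\end{theorem}

The reduction uses no constraints $x=1$. In the no case, the bound $c$ holds even for assignments that take arbitrary real values. Combined with \cite[Theorem 15]{DHKMV}, which loses a factor of $271872$, the theorem shows that collinearity logic and partial order type realizability are $\ER$-hard with any gap below $1/1903104$.

\paragraph{Arbitrarily small soundness error.}

Theorem~\ref{thm:main} describes a verifier that reads at most three real numbers from a proof. If the verifier may also multiply by constants, then three queries are enough for any soundness error.

\begin{theorem}\label{thm:threequery}
For every $\epsilon>0$ there is a finite set $S$ of positive rationals for which the following is $\ER$-hard. Given a list of equations of the form
\[z=y+sx+t/x\qquad (s,t\in S),\]
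distinguish the case where they have a common solution in $[\frac12,2]$ from the case where no real assignment satisfies more than an $\epsilon$ fraction of them.
\end{theorem}

Here an equation counts as violated when $x=0$.

\paragraph{Is the factor $2$ optimal?}

The idea of Stade's non-deterministic algorithm is that the inversions are easy on their own, and so are the linear constraints. It is natural to ask whether giving up one of the two kinds is the best that NP can do. The answer depends on which linear constraints are allowed. Let MAX-LIN-INV be the variant with variables in $[\frac12,2]$ whose constraints are inversions $xy=1$ and linear equations, with rational coefficients, in at most four variables. For this variant the factor $2$ is optimal.

\begin{theorem}\label{thm:half}
Gap-MAX-LIN-INV$_c^1$ is $\ER$-hard for every $c\in(\frac12,1)$, whereas Gap-MAX-LIN-INV$_c^{c'}$ is in NP whenever $c<\frac12c'$.
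\end{theorem}

For MAX-ETR-INV it is not optimal.

\begin{theorem}\label{thm:algorithm}
Gap-MAX-ETR-INV$_c^{c'}$ is in NP whenever $c<\frac35c'$.
\end{theorem}

So, unless $\text{NP}=\ER$, the constant $\frac67$ in Theorem~\ref{thm:main} cannot be lowered past $\frac35$. We have not been able to determine the exact threshold, and we do not claim that either bound is sharp.

\paragraph{Outline of the proof.}

We follow the general plan of \cite{Hastad}, using Theorem~\ref{thm:stade} and parallel repetition as black boxes. In Section~\ref{sec:game}, they give a game with real labels and small soundness error. In Section~\ref{sec:code}, we encode a label by the values of many quotients of polynomials. We show that a label can be recovered from any table that agrees with a linear map and respects inversion on the same small fraction of its entries.

Linearity is tested in Section~\ref{sec:slopes}. The obstacle is rounding: a rounded linear function can pass three quarters of all addition tests while being far from every linear function. We show that a table which does better than this along a line has a definite slope there, and that many of these slopes come from one linear map. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, Section~\ref{sec:coefficients} proves Theorems~\ref{thm:threequery} and~\ref{thm:half}, and Section~\ref{sec:algorithm} proves Theorem~\ref{thm:algorithm}.

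We write $[R]=\{1,\dots,R\}$. Random choices are uniform and independent unless we say otherwise, and distances between distributions are in total variation.

\section{Parallel repetition with real labels}\label{sec:game}

We first move everything non-linear in ETR-INV, including the range of the variables, into the set of labels. Let $Z\subseteq\R^3$ be the set of points $(x,\bar x,t)$ satisfying
\begin{equation}\label{eq:Z}
x\bar x=1,\qquad (t-2)^2=(x-\tfrac12)(2-x)+(\bar x-\tfrac12)(2-\bar x).
\end{equation}
When $x\bar x=1$, the right side of the second equation equals $(1+x^{-2})(x-\frac12)(2-x)$. So the first coordinates of the points of $Z$ are exactly the numbers in $[\frac12,2]$, and $Z\subseteq[0,4]^3$.

Let $\varphi$ be an instance of ETR-INV. Give each constraint $C$ three \emph{slots} holding its variables, repeating a variable if necessary. If we place a point of $\R^3$ in each slot, then $C$ becomes one of the linear equations $x=1$, $\bar x=y$ or $x+y=z$ in the coordinates of distinct slots. Let $Y_C\subseteq(\R^3)^3$ be the hyperplane that this equation defines. Slots holding the same variable are not required to receive the same point, so $Y_C$ always meets $Z^3$.

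For $k\ge1$, put $n=3k$ and define a bipartite multigraph $G_k(\varphi)$ as follows.
\begin{itemize}
\item A left vertex is a tuple $u=(C_1,\dots,C_k)$ of constraints. It has an affine space $Y_u=Y_{C_1}\times\dots\times Y_{C_k}$ and a non-empty subset $Z_u=Y_u\cap Z^{3k}$.
\item A right vertex is a $k$-tuple $v$ of variables.
\item Each of the $3^k$ ways of choosing one slot from every $C_i$ gives an edge $e$ from $u$ to the tuple $v$ of variables in those slots. The map $\pi_e:\R^{3n}\to\R^n$ is the projection onto those slots.
\end{itemize}
A \emph{labeling} chooses points $y_u\in Y_u$ and $p_v\in Z^k$. It satisfies the edge $e=(u,v)$ if $\pi_e(y_u)=p_v$.

\begin{lemma}\label{lem:game}
For every $\delta>0$ there is a $k$ such that, for all $\varphi$:
\begin{itemize}
\item (Completeness) if $\varphi$ is satisfiable, then some labeling with all $y_u\in Z_u$ satisfies every edge of $G_k(\varphi)$;
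\item (Soundness) if $\varphi$ has value at most $c_0$, then no labeling satisfies more than a $\delta$ fraction of the edges.
\end{itemize}
\end{lemma}

\begin{proof}
For completeness, lift the value of each variable to a point of $Z$, and use this point wherever the variable appears.

For soundness, first take $k=1$. The first coordinates of the $p_v$ form an assignment for $\varphi$. If it violates $C$, then one of the three edges at $C$ is not satisfied. So at most a $1-\gamma$ fraction of the edges are satisfied, where $\gamma=(1-c_0)/3$.

We now use Rao's parallel repetition theorem \cite{Rao}, in the form of \cite[Corollary 1.2]{DS}. It concerns games with finite alphabets in which, on every edge, each left label is compatible with at most one right label. If such a game has value at most $1-\gamma$, then its $k$-fold product has value at most $(1-\gamma^2/16)^k$.

A given labeling of $G_k(\varphi)$ has only finitely many points as components of its labels. Restricting $G_1(\varphi)$ to these points gives a finite game of value at most $1-\gamma$, and the labeling is a strategy for its $k$-fold product. So it is enough to take $(1-\gamma^2/16)^k\le\delta$.
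\end{proof}

\section{The quotient code}\label{sec:code}

The code depends on a parameter $\rho\in(0,1)$. Let $k$ be given by Lemma~\ref{lem:game} for $\delta=\rho^2/4$, put $n=3k$, and fix an integer
\[M>9^{n+2}\rho^{-4}.\]

\paragraph{Defining the code.}

Let $P_d$ be the space of polynomials of degree at most $d$ in $\Q[X_1,\dots,X_n]$. Let $W$ be the $\Q$-vector space of functions in $\Q(X_1,\dots,X_n)$ that can be written with a denominator that has no zero in $[0,4]^n$. For a small rational $\eta>0$, define
\begin{align*}
\mathcal A&=\{1+\eta w: w\in P_2\text{ has all its coefficients in }[M]\},\\
\mathcal B&=\{1-\eta w: w\in P_1\text{ has all its coefficients in }[M]\}.
\end{align*}
The encoding of $p\in Z^k$ lists the values at $p$ of the functions
\begin{equation}\label{eq:code}
f=\frac a{2b},\qquad \frac1f=\frac{2b}a,\qquad \frac{2b-b'}a,\qquad \frac{b'}a\qquad\quad(a\in\mathcal A,\ b,b'\in\mathcal B).
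\end{equation}
The second function is the sum of the last two. From now on, $f$ always means $a/(2b)$.

As $\eta\to0$, these four functions tend uniformly on $[0,4]^n$ to $\frac12$, $2$, $1$ and $1$, and the first does so from above. We always take $\eta$ so small that all four lie in $W$ and map $[0,4]^n$ into $[\frac12,2]$, with $f<1$ there. The results of this section hold for every such $\eta$. The sizes of $\mathcal A$ and $\mathcal B$ do not depend on $\eta$.

The coefficients of a random element of $\mathcal A$ or $\mathcal B$ are independent, and each is uniform on $M$ values. By the Schwartz--Zippel lemma, a non-zero real polynomial of degree $d$ in these coefficients vanishes with probability at most $d/M$.

\paragraph{Recovering a point.}

The function $f$ is linear in $a$, while $1/f$ is linear in $b$. The next lemma uses this to extract a point of $Z^k$ from a linear map.

\begin{lemma}\label{lem:algebra}
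Let $\ell:W\to\R$ be a $\Q$-linear map that is zero on every function vanishing on $Z^k$, and let $E:W\to\R$ be arbitrary. Suppose that
\begin{equation}\label{eq:algebra}
\ell\Big(\frac a{2b}\Big)\cdot\left(E\Big(\frac{2b-b'}a\Big)+E\Big(\frac{b'}a\Big)\right)=1
\end{equation}
holds with probability at least $\rho$ over $a\in\mathcal A$ and $b,b'\in\mathcal B$. Then $\ell(1)\ne0$, and the point
\[p(\ell)=\frac1{\ell(1)}\big(\ell(X_1),\dots,\ell(X_n)\big)\]
lies in $Z^k$.
\end{lemma}

\begin{proof}
Put $m=|\mathcal B|=M^{n+1}$. For $b\in\mathcal B$ and $w\in P_2$, let $\lambda_b(w)=\ell(w/(2b))$. This is a real linear form in the coefficients of $w$. We claim that there are more than $m/M$ elements $b$ whose forms $\lambda_b$ are non-zero and proportional to one another. Suppose that there are not.

For each $a$, build a bipartite graph with left side $\mathcal B$ and right side $\{2b-b':b,b'\in\mathcal B\}$. The right side has at most $3^{n+1}m$ elements. Whenever \eqref{eq:algebra} holds, join $b'$ to $2b-b'$ by an edge labeled $b$. On average over $a$ there are at least $\rho m^2$ edges. By two applications of Cauchy--Schwarz, followed by convexity, the average number of closed walks of length four starting on the left is at least
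\[\frac{(\rho m^2)^4}{m^2(3^{n+1}m)^2}=\frac{\rho^4m^4}{9^{n+1}}.\]

The endpoints of an edge labeled $b$ add up to $2b$. By \eqref{eq:algebra}, the values of $w\mapsto E(w/a)$ at these endpoints add up to $1/\lambda_b(a)$. So the consecutive labels $b_1,b_2,b_3,b_4$ of a closed walk satisfy
\begin{equation}\label{eq:quadruple}
b_1+b_3=b_2+b_4,\qquad \frac1{\lambda_{b_1}(a)}+\frac1{\lambda_{b_3}(a)}=\frac1{\lambda_{b_2}(a)}+\frac1{\lambda_{b_4}(a)},
\end{equation}
with all denominators non-zero. A walk is determined by its labels and its starting vertex. So the average number of quadruples satisfying \eqref{eq:quadruple} is at least $\rho^4m^3/9^{n+1}>9m^3/M$.

We now bound the same average from above. Only quadruples with four non-zero forms contribute, and any three of the $b_i$ determine the fourth. By our assumption, at most $6m^3/M$ of these quadruples contain two proportional forms. For each of the others, clearing denominators in \eqref{eq:quadruple} gives a cubic equation in the coefficients of $a$. The cubic is non-zero, since on the kernel of $\lambda_{b_1}$ it equals $\lambda_{b_2}\lambda_{b_3}\lambda_{b_4}$. It therefore vanishes with probability at most $3/M$. So the average is at most $9m^3/M$. This contradiction proves the claim.

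A subset of $\mathcal B$ with more than $m/M$ elements lies in no hyperplane, so it spans $P_1$. The claim thus gives a basis $b_0,\dots,b_n$ of $P_1$, a non-zero form $\lambda$ on $P_2$, and reals $\kappa_j$ such that
\[\lambda(w)=\kappa_j\,\ell(w/b_j)\qquad(w\in P_2,\ 0\le j\le n).\]
In particular, $\lambda(b_jw')=\kappa_j\ell(w')$ for $w'\in P_1$. Let $\kappa:P_1\to\R$ be the $\Q$-linear map with $\kappa(b_j)=\kappa_j$. Then $\lambda(ww')=\kappa(w)\ell(w')$ for all $w,w'\in P_1$. These products span $P_2$, so neither $\kappa$ nor $\ell|_{P_1}$ is zero. As $\lambda(ww')$ is symmetric in $w$ and $w'$, there is some $\gamma\neq0$ with
\[\lambda(ww')=\gamma\,\ell(w)\ell(w')\qquad(w,w'\in P_1).\]

If $q$ is one of the quadratic polynomials \eqref{eq:Z} defining $Z^k$, then $\lambda(q)=\kappa_0\ell(q/b_0)=0$. So the non-zero real vector $(\ell(1),\ell(X_1),\dots,\ell(X_n))$ satisfies the homogenized equations of $Z^k$. The quadratic part of the second equation in \eqref{eq:Z} is $x^2+\bar x^2+t^2$, so $\ell(1)=0$ would force the whole vector to be zero. Hence $\ell(1)\ne0$ and $p(\ell)\in Z^k$.
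\end{proof}

\paragraph{Recovering a labeling.}

Let $V_u$ be the space of functions $Z_u\to\R$, viewed as a vector space over $\Q$. For an edge $e=(u,v)$ and $w\in W$, write $w^e=w\circ\pi_e\in V_u$. All our soundness proofs end with the following lemma.

\begin{lemma}\label{lem:decoding}
Suppose that $\varphi$ has value at most $c_0$. Take any $\Q$-linear maps $\ell_u:V_u\to\R$ and any functions $A_v,E_e:W\to\R$, indexed by the vertices and edges of $G_k(\varphi)$. Choose an edge $e=(u,v)$, $a\in\mathcal A$ and $b,b'\in\mathcal B$ at random. Then the probability that
\begin{equation}\label{eq:decoding}
A_v(f)=\ell_u(f^e)\quad\text{and}\quad A_v(f)\cdot\left(E_e\Big(\frac{2b-b'}a\Big)+E_e\Big(\frac{b'}a\Big)\right)=1
\end{equation}
is less than $2\rho$.
\end{lemma}

\begin{proof}
Call $p\in Z^k$ a \emph{candidate} for $v$ if $p=p(\ell)$ for some $\Q$-linear $\ell:W\to\R$ with $\ell(1)\ne0$ and $\Pr_{a,b}[\ell(f)=A_v(f)]\ge\rho$. We first show that there are at most $2/\rho$ candidates.

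If $\ell$ and $\ell'$ give different candidates, then they differ on some $w\in P_1$. For each $b$, the linear form $a\mapsto(\ell-\ell')(a/(2b))$ on $P_2$ is then non-zero, as it is non-zero at $2bw$. So $\ell(f)=\ell'(f)$ with probability at most $1/M$. If there were $L=\lceil2/\rho\rceil$ candidates, inclusion--exclusion would give $1\ge L\rho-L^2/M$. This is false because $M>L^2$.

Now suppose that \eqref{eq:decoding} has probability at least $2\rho$. Then for at least a $\rho$ fraction of the edges, it has conditional probability at least $\rho$. For such an edge, Lemma~\ref{lem:algebra} applies to the map $\ell_e(w)=\ell_u(w^e)$. So $\ell_u(1)\neq0$, and $p(\ell_e)$ is a candidate for $v$.

For each $u$ with $\ell_u(1)\ne0$, let $y_u$ be the point obtained by applying $\ell_u/\ell_u(1)$ to the $3n$ coordinate functions on $Z_u$. The equations defining $Y_u$ are $\Q$-linear identities in $V_u$, so $y_u\in Y_u$. Also $\pi_e(y_u)=p(\ell_e)$ for each edge $e$ at $u$. Let $p_v$ be a random candidate for $v$, and choose any labels that remain undefined arbitrarily. In expectation, this labeling satisfies at least a $\rho^2/2>\delta$ fraction of the edges, contradicting Lemma~\ref{lem:game}.
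\end{proof}

\section{Using slopes to check linearity}\label{sec:slopes}

To apply Lemma~\ref{lem:decoding}, we have to produce the linear maps $\ell_u$. We will obtain them as slopes of an auxiliary table on $V_u$.

\subsection{From slopes to a linear map}

The next lemma says that the slopes which a table shows in different directions fit together into linear maps, even if each slope is seen only rarely. We sample the table from an almost translation-invariant distribution, as in Stade's midpoint test \cite{Stade}. We analyze it with the Fourier transform on a lattice, in the spirit of \cite{GR}. For $r\in\Z^d$ and a $d$-tuple $h$ of vectors, write $r\cdot h=\sum_jr_jh_j$. Linear maps act on tuples entrywise.

\begin{lemma}\label{lem:fourier}
Let $V$ be a $\Q$-vector space, let $(h_\iota)_{\iota\in I}$ be a finite family in $V^d$, and let $\zeta>0$. There is an $R_0$ such that the following holds for all integers $R\ge R_0$ and $N\ge1$.

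Let $\mu$ be a finitely supported distribution on $V$ that is within distance $\zeta$ of its translate by $r\cdot h_\iota/N$, for all $\iota\in I$ and $r\in[R]^d$. Given $B:V\to\R$ and $\theta_\iota\in\R^d$, put
\[\omega_\iota=\Pr_{g\sim\mu,\ r\in[R]^d}\left[B\Big(g+\frac{r\cdot h_\iota}N\Big)=B(g)+\frac{r\cdot\theta_\iota}N\right].\]
Then there is a distribution on $\Q$-linear maps $\ell:V\to\R$ such that $\Pr[\ell(h_\iota)=\theta_\iota]\ge\omega_\iota-3\zeta$ for every $\iota\in I$.
\end{lemma}

\begin{proof}
For each minimal linearly dependent subfamily of the vectors $h_{\iota j}$, fix a non-trivial integer relation among its members. Let $L$ be the sum of the absolute values of all the coefficients in all these relations. Set $\gamma=\zeta/(L+1)$ and $R_0=2/(\gamma\zeta)$.

Let $w_{\iota j}=(h_{\iota j},\theta_{\iota j})/N\in V\times\R$. Let $H$ be the group generated by the $w_{\iota j}$ and by the points $(g,B(g))$ with $\mu(g)>0$. This is a free abelian group of finite rank. Define $F:H\to\R$ to be $\sqrt{\mu(g)}$ at each of these points $(g,B(g))$, and zero elsewhere. By Parseval's identity, $|\widehat F|^2$ is a probability density on the torus of characters of $H$. A character $\chi$ drawn from this density satisfies
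\begin{equation}\label{eq:spectral}
\E\,\chi(w)=\sum_{z\in H}F(z)F(z+w)\qquad(w\in H).
\end{equation}
Let $S_\chi$ be the set of pairs $(\iota,j)$ with $|\chi(w_{\iota j})-1|\le\gamma$.

We first show that $S_\chi$ is large. Since $\sqrt{\mu(g)\mu(g')}\ge\min(\mu(g),\mu(g'))$, equation \eqref{eq:spectral} and the assumption on $\mu$ give
\[\E_\chi\E_r\,\chi(r\cdot w_\iota)\ge\omega_\iota-\zeta.\]
The inner average is a product of $d$ averages of geometric sequences. Its absolute value is always at most $1$, and is at most $2/(R\gamma)\le\zeta$ if $(\iota,j)\notin S_\chi$ for some $j$. So with probability at least $\omega_\iota-2\zeta$, we have $(\iota,j)\in S_\chi$ for all $j$.

Next, consider one of the fixed relations $\sum c_{\iota j}h_{\iota j}=0$, and call it \emph{broken} if $s=\sum c_{\iota j}\theta_{\iota j}$ is non-zero. In that case put $w=\sum c_{\iota j}w_{\iota j}=(0,s/N)$. As $F$ is supported on the graph of a function, \eqref{eq:spectral} gives $\E\,\chi(w)^t=0$ for every integer $t\ne0$. So $\chi(w)$ is uniform on the unit circle. If the relation is supported in $S_\chi$, then $|\chi(w)-1|\le\gamma\sum|c_{\iota j}|$, and this has probability at most $\gamma\sum|c_{\iota j}|$.

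Hence, except with probability $\gamma L\le\zeta$, no broken relation is supported in $S_\chi$. The relations among any family of vectors are spanned by those of minimal support. So when no broken relation is supported in $S_\chi$, there is a $\Q$-linear $\ell$ with $\ell(h_{\iota j})=\theta_{\iota j}$ for all $(\iota,j)\in S_\chi$. We take this $\ell$, and take $\ell=0$ otherwise.
\end{proof}

\subsection{From additions to slopes}

The test in Lemma~\ref{lem:fourier} multiplies by $r/N$, which a single ETR-INV constraint cannot do. We get the same effect from additions along an arithmetic progression. For even $N$, define a distribution on $\{0,\dots,N-1\}$ by
\[\nu(s)=\frac4{N^2}\min(s+1,\,N-1-s).\]
These weights sum to $1$, and each is at most $2/N$.

\begin{lemma}\label{lem:line}
Let $N$ be even, and let $\theta$, $x_i$, $y_j$ and $z_s$ be real numbers, for $0\le i,j<N$ and $0\le s<2N$. Put
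\[\psi=\Pr_{i,j}[x_i+y_j\ne z_{i+j}],\qquad\psi'=\Pr_{s\sim\nu}[z_s+\theta\ne z_{s+N}].\]
Then $x_i-i\theta/N$ takes one and the same value for at least a $\frac12(1-4\psi-\psi')$ fraction of the indices $i$.
\end{lemma}

The factor $4$ has the same origin as the fact that about a quarter of all digit additions must produce a carry \cite{Alon,DSS}. Our proof is related to the argument with signs in \cite[Section 2]{DSS}.

\begin{proof}
Subtracting $i\theta/N$, $j\theta/N$ and $s\theta/N$ from $x_i$, $y_j$ and $z_s$, we may assume that $\theta=0$.

For $0\le s<N$, there are $s+1$ pairs with $i+j=s$ and $N-1-s$ pairs with $i+j=s+N$. Let $\bar z_s$ be whichever of $z_s$ and $z_{s+N}$ is used by more pairs, breaking a tie arbitrarily. Read the index of $\bar z$ modulo $N$. By the definition of $\nu$,
\[\Pr_{i,j}[x_i+y_j\ne\bar z_{i+j}]\le\psi+\psi'/4.\]

Choose a set $J$ of $N/2$ indices and a number $y^*$ such that $y_j\ge y^*$ on $J$ and $y_j\le y^*$ outside $J$. Choose $S\subseteq\Z/N\Z$ and $z^*$ in the same way for $\bar z$. Since $|J|=|S|$, for each $i$ the two events
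\[(j\in J\text{ and }i+j\notin S),\qquad(j\notin J\text{ and }i+j\in S)\]
have the same probability $q_i\le\frac12$ over $j$. When $i$ is also random, $j$ and $i+j\bmod N$ are independent, so $\E_i\,q_i=\frac14$.

If $x_i>z^*-y^*$, then the first event implies $x_i+y_j>\bar z_{i+j}$. If $x_i<z^*-y^*$, then the second implies $x_i+y_j<\bar z_{i+j}$. Writing $\alpha$ for the fraction of $i$ with $x_i=z^*-y^*$, we conclude that $\psi+\psi'/4\ge\frac14-\frac\alpha2$.
\end{proof}

\section{Inapproximability of MAX-ETR-INV}\label{sec:main}

We now prove Theorem~\ref{thm:main}, by a reduction from the problem in Theorem~\ref{thm:stade}. Let $\varphi$ be the input, and fix a rational $\epsilon>0$ with $\frac67+\epsilon\le c$.

\paragraph{Parameters.}

Put
\[\zeta=\epsilon^2/64,\qquad\rho=\epsilon^2\zeta,\qquad\xi=\epsilon/24,\qquad K=\lceil1/\zeta\rceil,\]
and take $k$ and $M$ from Section~\ref{sec:code}. For a left vertex $u$ of $G_k(\varphi)$, let $I_u$ be the set of triples $\iota=(e,a,b)$, where $e$ is an edge at $u$, $a\in\mathcal A$ and $b\in\mathcal B$. Put $h_\iota=f^e\in V_u$.

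The size of $I_u$ depends on neither $u$ nor $\eta$. So we can choose $\eta$ small enough that
\[0\le h_\iota-\tfrac12\le\frac{\xi}{K|I_u|}\]
everywhere on $Z_u$. The family $(h_\iota)_{\iota\in I_u}$ depends only on which of the three forms each constraint in $u$ has, so there are at most $3^k$ such families. Choose $R\ge1/\zeta$ large enough for Lemma~\ref{lem:fourier} to apply to all of them, with $d=1$. Finally, let $N\ge2R/\zeta$ be an even multiple of $R$. All these parameters depend only on $\epsilon$.

\paragraph{The tests.}

The new instance has variables $A_v(w)$ with $w\in W$, and $B_u(g)$ with $g\in V_u$. We create only the finitely many that appear below.

Choose $u$ and $\iota=(e,a,b)\in I_u$ at random, and let $v$ be the other end of $e$. Choose a random offset
\[\tau=\frac1N\sum_{\iota'\in I_u}t_{\iota'}\,(h_{\iota'}-\tfrac12),\qquad t_{\iota'}\in\{0,\dots,KN-1\}.\]
These choices define three arithmetic progressions in $V_u$:
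\[x_i=\frac12+\tau+\frac iNh_\iota,\qquad y_j=\frac12+\frac jNh_\iota,\qquad z_s=1+\tau+\frac sNh_\iota.\]
Now run one of four tests.
\begin{itemize}
\item (Sum test, probability $\frac47$.) Choose $i,j\in\{0,\dots,N-1\}$ and check $B_u(x_i)+B_u(y_j)=B_u(z_{i+j})$.
\item (Period test, probability $\frac17$.) Choose $s\sim\nu$ and check $B_u(z_s)+A_v(f)=B_u(z_{s+N})$.
\item (Inversion test, probability $\frac17$.) Check $A_v(f)\cdot A_v(1/f)=1$.
\item (Split test, probability $\frac17$.) Choose $b'\in\mathcal B$ and check $A_v\big(\frac{2b-b'}a\big)+A_v\big(\frac{b'}a\big)=A_v(1/f)$.
\end{itemize}

A few of these tests involve functions that exceed $2$. On $Z_u$ we have $0\le\tau\le\xi$, and so
\[\tfrac12\le x_i,y_j\le1+2\xi,\qquad1\le z_s\le1+\frac s{2N}+3\xi.\]
We discard the outcomes that use some $z_s$ with $s>2N-6\xi N$. In the sum test this requires $i>N-6\xi N$, and in the period test it requires $s>N-6\xi N$. So the discarded outcomes have total probability at most $12\xi$.

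The new instance lists the constraints of the remaining outcomes, with multiplicities proportional to their probabilities. For each $u$, this is a list of constant length. Its shape, including which of the functions coincide, depends only on the forms of the constraints in $u$. The finitely many shapes can be built into the reduction, which therefore runs in polynomial time.

\paragraph{Completeness.}

If $\varphi$ is satisfiable, take the labeling from Lemma~\ref{lem:game}. Let $A_v(w)$ be the value of $w$ at the label of $v$, and let $B_u(g)$ be the value of $g$ at the label of $u$. All the values that are used lie in $[\frac12,2]$, and every test passes.

\paragraph{Soundness.}

The following lemma completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:soundness}
If $\varphi$ has value at most $c_0$, then no real assignment satisfies more than a $\frac67+\epsilon$ fraction of the new constraints.
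\end{lemma}

\begin{proof}
Suppose that some assignment does, and extend it arbitrarily to functions $A_v:W\to\R$ and $B_u:V_u\to\R$. With the discarded outcomes put back, the test passes with probability at least $\frac67+\epsilon-12\xi=\frac67+\frac\epsilon2$.

For fixed $u$ and $\iota$, let $\psi_1,\dots,\psi_4$ be the failure probabilities of the four tests, in the order listed. Then
\[\E_{u,\iota}[4\psi_1+\psi_2+\psi_3+\psi_4]\le1-\tfrac72\epsilon<(1-\epsilon)^2.\]
Call $(u,\iota)$ \emph{good} if $4\psi_1+\psi_2+\psi_3+\psi_4<1-\epsilon$. By Markov's inequality, at least an $\epsilon$ fraction of the pairs are good. For a good pair, the inversion test passes, because $\psi_3\in\{0,1\}$. The split test passes with probability at least $\epsilon$, and $4\psi_1+\psi_2<1-\epsilon$.

Fix a good pair and put $\theta_\iota=A_v(f)$. For each $\tau$, apply Lemma~\ref{lem:line} to $\theta_\iota$ and the numbers $B_u(x_i)$, $B_u(y_j)$ and $B_u(z_s)$. We obtain a set of indices $i$, of some density $\alpha_\tau$, on which $B_u(x_i)-i\theta_\iota/N$ is constant. Averaging the bound in the lemma gives $\E_\tau\alpha_\tau\ge\epsilon/2$.

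Cut $\{0,\dots,N-1\}$ into $N/R$ intervals of length $R$. By convexity, the set has at least $\frac12(\alpha_\tau^2NR-N)$ pairs $i<i'$ that lie in a common interval. Each of them has the form $(i,i+r)$ with $r\in[R]$. Therefore
\begin{equation}\label{eq:slope}
\Pr_{\tau,\,i,\,r\in[R]}\left[B_u\Big(x_i+\frac rNh_\iota\Big)=B_u(x_i)+\frac rN\theta_\iota\right]\ge\frac{\epsilon^2}8-\frac1{2R}\ge7\zeta.
\end{equation}

To use Lemma~\ref{lem:fourier}, we need a base point whose distribution does not depend on $\iota$. Let $\mu_u$ be the distribution of $\frac12+\frac i{2N}+\tau$. We have
\[x_i=\frac12+\frac i{2N}+\tau+\frac iN(h_\iota-\tfrac12),\]
and the last term only shifts $t_\iota$ by $i<N$. So the distribution of $x_i$ is within $1/K\le\zeta$ of $\mu_u$. Similarly, translating $\mu_u$ by $rh_\iota/N$ shifts each of $i$ and $t_\iota$ by $r$, and so moves $\mu_u$ by at most $2R/N\le\zeta$.

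Apply Lemma~\ref{lem:fourier} at each $u$, with $\theta_\iota=A_v(f)$ for all $\iota\in I_u$. By \eqref{eq:slope}, every good pair has $\omega_\iota\ge6\zeta$. So we get random linear maps $\ell_u$ such that, for every good pair, $\ell_u(f^e)=A_v(f)$ with probability at least $3\zeta$.

Take $E_e=A_v$. The event \eqref{eq:decoding} occurs whenever the pair is good, $\ell_u(f^e)=A_v(f)$, and the split test passes. On average over the $\ell_u$, its probability is therefore at least $\epsilon\cdot3\zeta\cdot\epsilon=3\rho$. Some choice of the $\ell_u$ then contradicts Lemma~\ref{lem:decoding}.
\end{proof}

\section{Equations with coefficients}\label{sec:coefficients}

When coefficients are allowed, we can run the test of Lemma~\ref{lem:fourier} directly, for $f$ and $1/f$ at the same time.

Given $\epsilon\in(0,1)$, put $\rho=\zeta=\epsilon/5$, and take $k$, $M$ and $\eta$ from Section~\ref{sec:code}. Define $I_u$ and $h_\iota=f^e$ as before. Choose $R$ large enough for Lemma~\ref{lem:fourier} to apply, with $d=2$, to the family of pairs $(h_\iota,1/h_\iota)$ at every $u$. Take integers $T\ge2R/\zeta$ and $N\ge4(|I_u|T+R)$. Let $\mu_u$ be the distribution of
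\[g=1+\frac1N\sum_{\iota\in I_u}\big(t_\iota h_\iota+t'_\iota/h_\iota\big),\qquad t_\iota,t'_\iota\in[T].\]
The translations in Lemma~\ref{lem:fourier} move $\mu_u$ by at most $2R/T\le\zeta$.

The \emph{slope test} chooses $u$, $\iota\in I_u$, $g\sim\mu_u$ and $r,r'\in[R]$ at random, and checks that
\begin{equation}\label{eq:slopetest}
B_u\Big(g+\frac{rh_\iota+r'/h_\iota}N\Big)=B_u(g)+\frac rNA_v(f)+\frac{r'}NA_v(1/f).
\end{equation}
By the choice of $N$, both arguments of $B_u$ take values in $[1,2]$. So if $\varphi$ is satisfiable, evaluation at the labels passes all slope tests and all inversion tests, with values in $[\frac12,2]$. As in Section~\ref{sec:main}, these tests can be written out as lists of constraints in polynomial time.

\begin{lemma}\label{lem:both}
If $\varphi$ has value at most $c_0$, then for every real assignment, the probability that \eqref{eq:slopetest} and $A_v(f)A_v(1/f)=1$ both hold is at most $\epsilon$.
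\end{lemma}

\begin{proof}
Let $\omega$ be this probability. Apply Lemma~\ref{lem:fourier} at each $u$, with $\theta_\iota=(A_v(f),A_v(1/f))$. Sum its conclusion over the pairs $(u,\iota)$ that pass the inversion test. We find linear maps $\ell_u$ such that
\[\ell_u(f^e)=A_v(f),\qquad\ell_u(1/f^e)=A_v(1/f),\qquad A_v(f)A_v(1/f)=1\]
all hold for at least an $\omega-3\zeta$ fraction of all pairs. Put $E_e(w)=\ell_u(w^e)$. By linearity, these pairs satisfy \eqref{eq:decoding} for every $b'$. Lemma~\ref{lem:decoding} gives $\omega<2\rho+3\zeta=\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threequery}]
Use the slope test with $1/A_v(f)$ written in place of $A_v(1/f)$. The equations have the required form, with $S=\{r/N:r\in[R]\}$, and completeness is unchanged.

Given an assignment, define $A_v(1/f)=1/A_v(f)$ whenever $A_v(f)\ne0$. This causes no conflict, since every $f$ is less than $1$ on $[0,4]^n$ and every $1/f$ is greater. The fraction of satisfied equations is then the probability bounded in Lemma~\ref{lem:both}.
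\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Run the slope test or the inversion test, each with probability $\frac12$. The probabilities of two events add up to at most $1$ plus the probability of their intersection. So by Lemma~\ref{lem:both}, the value is at most $\frac12(1+\epsilon)$ when $\varphi$ has value at most $c_0$.

Membership in NP follows by Stade's argument \cite{Stade}. Suppose that an assignment satisfies at least a $c'>2c$ fraction of the constraints. Then either the inversions that it satisfies, or the linear equations that it satisfies, make up more than a $c$ fraction of all constraints. In the first case, the all-ones assignment is a certificate. In the second, those equations and the bounds on the variables form a feasible linear program, and a rational solution of polynomial size is a certificate.
\end{proof}

\section{Approximating MAX-ETR-INV}\label{sec:algorithm}

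To beat the factor $2$, we use assignments that preserve the inversions and still satisfy some of the additions. The interval $[\frac12,2]$ is so short that three such assignments cover all the additions.

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
Fix an assignment that satisfies at least a $c'$ fraction of the constraints, and let $\Phi$ be the list of constraints that it satisfies. We derive four assignments from it.

The first, $L$, is a rational assignment in $[\frac12,2]$ of polynomial size. It satisfies all the additions in $\Phi$, and gives the value $1$ to each variable that had the value $1$. It exists because these conditions form a feasible linear program.

The other three round the original value $x$ of each variable as follows, where $\gamma=(1+\sqrt5)/2$.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
&$x<2/3$&$2/3\le x\le1$&$1<x\le3/2$&$x>3/2$\\
\hline
$R_1$&$1/\sqrt2$&$1/\sqrt2$&$\sqrt2$&$\sqrt2$\\
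$R_2$&$1/2$&$1$&$1$&$2$\\
$R_3$&$1/\gamma$&$1$&$1$&$\gamma$\\
\hline
\end{tabular}
\end{center}

Choose $L$ with probability $\frac25$ and each $R_i$ with probability $\frac15$. We check that every constraint in $\Phi$ is satisfied with probability at least $\frac35$.

A constraint $x=1$ is satisfied by $L$ and $R_2$, and so is an inversion whose variables both had the value $1$. Every other inversion is satisfied by $R_1$, $R_2$ and $R_3$. An addition $x+y=z$ is satisfied by $L$, so we need just one $R_i$ to satisfy it as well. Say that the original values have $x\le y$.
\begin{itemize}
\item If $z=1$, then $x=y=\frac12$, and $R_2$ works.
\item If $y\le1<z$, then $R_1$ works.
\item If $y>1$, then $x<1$ and $y\le\frac32<z$. Here $R_2$ works if $x\ge\frac23$. Otherwise $R_3$ works, since $1/\gamma+1=\gamma$.
\end{itemize}

So one of the four assignments satisfies at least a $\frac35c'>c$ fraction of all the constraints. Its values have polynomial size and lie in $\Q$, $\Q(\sqrt2)$ or $\Q(\sqrt5)$. A non-deterministic algorithm can therefore guess it and count the satisfied constraints exactly. An instance of value at most $c$ has no such certificate.
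\end{proof}

\end{document}
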